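\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\la}{\mathfrak{a}}
\newcommand{\lb}{\mathfrak{b}}
\newcommand{\lee}{\mathfrak{e}}
\newcommand{\lf}{\mathfrak{f}}
\newcommand{\lgg}{\mathfrak{g}}
\newcommand{\lh}{\mathfrak{h}}
\newcommand{\li}{\mathfrak{i}}
\newcommand{\lk}{\mathfrak{k}}
\newcommand{\lm}{\mathfrak{m}}
\newcommand{\lr}{\mathfrak{r}}
\newcommand{\ls}{\mathfrak{s}}
\newcommand{\lw}{\mathfrak{w}}
\newcommand{\liesl}{\mathfrak{sl}}
\newcommand{\liegl}{\mathfrak{gl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
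\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Frobenius kernels in arbitrary foliation rank]
{Frobenius kernels of automorphism group schemes in arbitrary foliation rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Frobenius kernel of the automorphism group scheme for proper integral schemes of arbitrary foliation rank $r$, extending the theorem of Schr\"oer and Tziolas for $r\leq 1$. In every characteristic $p>0$, the Lie algebra of global vector fields has dimension at most $r(r+2)$ modulo its radical, and this is sharp. For $p>r+3$ the quotient is the Lie algebra of a semisimple group having a faithful action on a flag variety of dimension at most $r$. This range is optimal: for $p=r+3\geq 5$ the Witt algebra occurs, as the only exception. For $p\geq 5$ we also list the non-solvable Lie algebras of vector fields on proper integral surfaces.
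\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a proper integral scheme over an algebraically closed field $k$ of characteristic $p>0$. We are concerned with the Frobenius kernel $H=\Aut_{X/k}[F]$, or equivalently with the restricted Lie algebra $\lh=H^0(X,\Theta_{X/k})$. If $X$ is arbitrary, so is $H$: Brion and Schr\"oer \cite{BS} realized every connected group scheme of finite type as some $\Aut^0_{X/k}$. The natural parameter is the \emph{foliation rank} $r\leq\dim(X)$, defined by $\deg(X\to X/H)=p^r$. It was introduced by Schr\"oer and Tziolas, whose main result (\cite{ST}, Theorem 12.1) says that for $r\leq 1$ the group scheme $H$ is the Frobenius kernel of $\SL_2$ or $\GG_a^{\oplus n}$ or $\GG_a^{\oplus n}\rtimes\GG_m$. In the sequel \cite{ST2} they showed that $\liesl_2$ occurs on canonical models of surfaces of general type, but not on smooth ones. Further results on infinitesimal group schemes acting on function fields, notably commutative ones, are due to Brion \cite{Brion} and Gouthier \cite{Gouthier}. We know of no earlier structure theorem for $H$ when $r\geq 2$.

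The purpose of this paper is to remove the assumption on $r$. Write $\Rad(\lh)$ for the largest solvable ideal. Our first result has no hypothesis at all:

\begin{maintheorem}
(See Thm.\ \ref{dimension}) For every proper integral scheme of foliation rank $r$ we have $\dim(\lh/\Rad(\lh))\leq r(r+2)$.
\end{maintheorem}

Equality holds for $X=\PP^r$, except for $r=1$ and $p=2$, where $\lh$ is solvable. The proof does not use the classification of simple Lie algebras.

A striking feature of the case $r=1$ is that the \emph{Witt algebra} $\lw=\Der_k(k[t]/(t^p))$ never occurs for $p\geq 5$. We determine exactly how far this persists. Let $R\subset H$ be the normal subgroup scheme corresponding to the radical.

\begin{maintheorem}
(See Cor.\ \ref{large p} and Prop.\ \ref{witt example}) Suppose $p\geq 5$.
\begin{enumerate}
\item If $r<p-3$, then $H/R$ is the Frobenius kernel of a semisimple group that acts faithfully on a flag variety of dimension at most $r$.
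\item If $r=p-3$, then either the same holds, or $\lh\simeq\lw$.
\item For each $r\geq p-3$ there is a projective integral $X$ of dimension and foliation rank $r$ such that $\lw$ is a direct factor of $\lh$.
\end{enumerate}
\end{maintheorem}

This comes from an inequality that holds for all $r$. By a theorem of Block, each minimal ideal of $\lh/\Rad(\lh)$ has the form $S\otimes\Lambda_m$, where $S$ is simple and $\Lambda_m=k[t_1,\ldots,t_m]/(t_1^p,\ldots,t_m^p)$. For $p\geq 5$ we attach an integer $\nu(S)$ to each simple Lie algebra:
\begin{equation}\label{table}
\begin{array}{cccccccccc}
\toprule
A_n & B_n,\,C_n & D_n & G_2 & F_4 & E_6 & E_7 & E_8 & \lw & \text{all others}\\
\midrule
n & 2n-1 & 2n-2 & 5 & 15 & 16 & 27 & 57 & p-3 & p^2-2p-1\\
\bottomrule
\end{array}
\end{equation}
Here $n\geq 2$ for $B_n,C_n$ and $n\geq 4$ for $D_n$. For classical $S$, the number $\nu(S)$ is the minimal dimension of a non-trivial flag variety.

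\begin{maintheorem}
(See Thm.\ \ref{socle} and Prop.\ \ref{converse}) Suppose $p\geq 5$, and let $S_i\otimes\Lambda_{m_i}$ be the minimal ideals of $\lh/\Rad(\lh)$. Then
$$
\sum_i p^{m_i}\nu(S_i)\leq r,
$$
with strict inequality if $\Rad(\lh)\neq 0$. Conversely, for $r<p^2-2p-1$ every family satisfying the inequality arises from a semisimple restricted Lie algebra of vector fields on a projective variety of dimension at most $r$.
\end{maintheorem}

In foliation rank two, and in particular for all surfaces, we can also determine the radical of a non-solvable $\lh$:

\begin{maintheorem}
(See Thm.\ \ref{rank two}) Suppose $p\geq 5$ and $r\leq 2$, and that $\lh$ is not solvable. Then either $p=5$ and $\lh\simeq\lw$, or $\lh$ is isomorphic as a Lie algebra to the Lie algebra of
$$
\SL_3\quad\text{or}\quad \SL_2\times\SL_2\quad\text{or}\quad V\rtimes\SL_2\quad\text{or}\quad V\rtimes(\SL_2\times\GG_m),
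$$
where $V=\bigoplus\Sym^{d_i}(k^2)$ and the $d_i$ are pairwise congruent modulo $p$.
\end{maintheorem}

This is a modular version of the non-solvable part of Lie's list for the complex plane; see \cite{MP1} for an algebraic treatment in characteristic zero. Part (i) of the second theorem may be compared with Strade's theorem on linear representations of dimension at most $p-1$ \cite{Strade73}.

We start, as in \cite{ST}, from the inertia Lie algebra at the generic point. It is stable under a natural connection, and we exploit this at several independent generic points simultaneously. For semisimple $\lh$ it turns out that the filtration defined by the inertia algebra has at most three steps, and that comparing two generic points gives the bound $r(r+2)$. Three-step filtrations are familiar in characteristic zero, from the work of Kobayashi and Nagano \cite{KN}. Our substitute for the Killing form is Jacobson's version of Engel's Theorem, used in the spirit of Kostrikin's sandwich elements (compare \cite{PS06}, Section 2.3).

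Some questions remain open. Among the algebras in the last column of \eqref{table}, we show that the bound is attained only for the smallest Hamiltonian algebra. For solvable $\lh$ we give no list, only the series in Proposition \ref{radical}. Finally, our converse statements produce subalgebras of $H^0(X,\Theta_{X/k})$; apart from the examples with $\PP^r$ and $\lw$, we do not claim that these exhaust the vector fields.

\medskip
The paper is organized as follows. In Section \ref{Radical} we remove the radical. Section \ref{Horizontal} introduces horizontal subspaces, and Section \ref{Bound} contains the dimension bound. Simple Lie algebras are treated in Section \ref{Simple}, and semisimple ones in Section \ref{Structure}. Section \ref{Two} deals with foliation rank two. The examples showing sharpness are in Section \ref{Examples}.

\section{Actions on fields and the radical}\label{Radical}

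Throughout, $k$ is algebraically closed of characteristic $p>0$. Lie algebras over $k$ are finite-dimensional, apart from derivation algebras of fields. In contrast to \cite{ST}, the words ideal and subalgebra refer to the bracket only, unless we add ``restricted''. Simple Lie algebras are non-abelian, and semisimple means $\Rad(\lh)=0$.

An \emph{action} of $\lh$ on an extension field $L$ of $k$ is a homomorphism $\lh\to\Der_k(L)$. Its \emph{rank} is the $L$-dimension of the span $L\cdot\lh$ of the image. The action is \emph{restricted} if $\lh$ is restricted and the homomorphism respects $p$-maps. For a restricted action of rank $r$ with field of invariants $E=L^\lh$, the Jacobson Correspondence gives
\begin{equation}\label{jacobson}
L\cdot\lh=\Der_E(L)\quad\text{and}\quad [L:E]=p^r,
\end{equation}
see \cite{ST}, Proposition 5.1. Thus the foliation rank of $X$ is the rank of the faithful restricted action of $H^0(X,\Theta_{X/k})$ on $k(X)$. We state our results for arbitrary faithful restricted actions, so they apply to all subgroup schemes of $\Aut_{X/k}[F]$.

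Suppose now that $\lh\subset\Der_k(L)$ is a restricted subalgebra of rank $r$ with non-zero radical. We pass to the invariants of an abelian ideal, a device used in characteristic zero in \cite{MP2}. Choose a maximal abelian ideal $\la\neq 0$. It contains the center. For $a\in\la$ we have $(\ad a)^2=0$, so $a^{[p]}$ is central. Hence $\la$ is restricted.

Set $E=L^\la$, and choose $a_1,\ldots,a_s\in\la$ forming an $L$-basis of $L\cdot\la=\Der_E(L)$. The formula $[a,\sum f_ia_i]=\sum a(f_i)a_i$ shows that the centralizer of $\la$ in $\Der_E(L)$ is the abelian algebra
$$
U=Ea_1\oplus\ldots\oplus Ea_s.
$$
Each $D\in\lh$ preserves $E$ and acts on $U$ by the bracket, with $[D,\phi u]=D(\phi)u+\phi[D,u]$ for $\phi\in E$. The maximality of $\la$ gives $U\cap\lh=\la$. Moreover, $\lh$ acts by graded derivations on $\Sym_E(U)$. It therefore acts on the field $L'$ of fractions of degree zero, which is the function field of $\PP^{s-1}_E$.

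\begin{lemma}\label{reduction}
The action of $\lh$ on $L'$ is restricted, of rank at most $r-1$. Its kernel $\lr$ is either $\la$, or $\la\oplus kz$ with $[z,a]=a$ for all $a\in\la$.
\end{lemma}

\begin{proof}
The derivations $D^p$ and $D^{[p]}$ of $\Sym_E(U)$ agree on $E$ and $U$, so the action is restricted. The maps $E\to L$ induced by $\lh$ span a quotient of $L\cdot\lh/L\cdot\la$. Since they take values in $E$, their $E$-span also has dimension at most $r-s$. The $E$-derivations of $L'$ form a space of dimension $s-1$. So the rank on $L'$ is at most $(r-s)+(s-1)$.

An element $D\in\lr$ kills $E$ and all fractions $u/u'$, hence acts on $U$ by a scalar $\lambda(D)\in E$. This scalar preserves the finite-dimensional $k$-vector space $\la\neq 0$, so it lies in $k$. If $\lambda(D)=0$, then $D\in\Der_E(L)$ centralizes $\la$, and $D\in U\cap\lh=\la$.
\end{proof}

In the second case $\lr$ has trivial center, hence a unique $p$-map. So it is the restricted Lie algebra $k^n\rtimes\liegl_1(k)$ of $\GG_a^{\oplus n}\rtimes\GG_m$. Induction on the dimension now gives:

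\begin{proposition}\label{radical}
Let $\lh$ be a restricted Lie algebra with a faithful restricted action of rank $r$. There are restricted ideals $0=\lr_0\subsetneq\ldots\subsetneq\lr_l=\Rad(\lh)$, with each $\lr_i/\lr_{i-1}$ abelian or of the form $k^n\rtimes\liegl_1(k)$, such that $\lh/\Rad(\lh)$ has a faithful restricted action of rank at most $r-l$.
\end{proposition}

\section{Horizontal subspaces}\label{Horizontal}

Let $\lh$ be a Lie algebra acting on a field $L$, and endow $\lh_L=L\otimes_k\lh$ with the $L$-bilinear bracket. Each $D\in\lh$ defines a derivation
$$
\nabla_D=D\otimes 1+1\otimes\ad D
$$
of the Lie ring $\lh_L$. We call an $L$-subspace $M\subset\lh_L$ \emph{horizontal} if it is stable under all $\nabla_D$. The basic example is the \emph{inertia algebra} $\li$, the kernel of the $L$-linear map $\pi:\lh_L\to\Der_k(L)$. Its codimension is the rank of the action.

\begin{lemma}\label{inertia}
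The inertia algebra is a horizontal subalgebra. If $\lh$ is semisimple and acts faithfully, then $\li$ contains no non-zero ideal of $\lh_L$.
\end{lemma}

\begin{proof}
The formula $\pi(\nabla_Dv)=[D,\pi(v)]$ shows that $\li$ is horizontal. For $v=\sum f_i\otimes D_i\in\li$ we have $\sum f_i\nabla_{D_i}=\pi(v)\otimes 1+\ad v=\ad v$. Hence $\li$ is a subalgebra.

If $\lh$ is semisimple, the sum of its minimal ideals has trivial centralizer, and this persists over $L$. So a non-zero ideal of $\lh_L$ fails to centralize, and therefore meets, $\la_L$ for some minimal ideal $\la\subset\lh$. The $\lh_L$-module $\la_L$ is irreducible, because $k$ is algebraically closed. Thus the ideal contains $\la$, whereas $\li\cap\lh=0$.
\end{proof}

A \emph{specialization} of $v\in\lh_L$ is a vector in $\lh$ that satisfies all polynomial equations over $k$ satisfied by $v$.

\begin{lemma}\label{hull}
If $M\subset\lh_L$ is horizontal, the specializations of the vectors in $M$ span an ideal $\lb\subset\lh$ with $M\subset\lb_L$.
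\end{lemma}

\begin{proof}
By the Nullstellensatz, a linear form on $\lh$ vanishes on $v$ if and only if it vanishes on all specializations of $v$. So $\lb$ is the smallest subspace with $M\subset\lb_L$. Since $D\otimes 1$ preserves $\lb_L$, we have $[D,M]\subset\lb_L$. Hence the subspace $\{b\in\lh\mid[D,b]\in\lb\}$ also has the property that its base change contains $M$, and it must contain $\lb$.
\end{proof}

\begin{lemma}\label{graded}
Let $\la\subset\lh$ be an ideal with a finite decreasing filtration by $k$-subspaces $\la^j$, and let $M\subset\la_L$ be horizontal. Suppose $D\in\lh$ and $q\geq 1$ satisfy $[D,\la^j]\subset\la^{j-q}$ for all $j$. Then $\gr(M)\subset\gr(\la)_L$ is stable under the operator of degree $-q$ induced by $\ad D$.
\end{lemma}

\begin{proof}
The operator $D\otimes 1$ preserves each $\la^j_L$. So $\nabla_D$ and $\ad D$ induce the same operator of degree $-q$.
\end{proof}

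\section{The dimension bound}\label{Bound}

Let $\lh$ be a Lie algebra. An \emph{admissible filtration} consists of an action of $\lh$ on some field $L$, together with a decreasing sequence of horizontal subspaces $\lf^j\subset\lh_L$, $j\in\mathbb{Z}$, such that
$$
\lf^{-1}=\lh_L,\qquad [\lf^i,\lf^j]\subset\lf^{i+j},\qquad \lf^j=0\ \text{ for } j\gg 0.
$$

Two admissible filtrations $\lf$ over $L$ and $\lf'$ over $L'$ can be combined as follows. Set $L''=\Frac(L\otimes_kL')$. For $D\in\lh$ let $D_1$ and $D_2$ be the derivations of $L''$ coming from the two factors, and let $D$ act as $D_1+D_2$. We let $D_1,D_2$ act coefficientwise on $\lh_{L''}$, and keep the notation $\lf^a$ and $\lf'^b$ for the base changes to $L''$. Then
\begin{equation}\label{partial}
\begin{gathered}
\text{$\lf^a$ is stable under $D_2$ and $D_1+\ad D$,}\\
\text{$\lf'^b$ is stable under $D_1$ and $D_2+\ad D$.}
\end{gathered}
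\end{equation}
Define $\lee^j=\sum_{a+b=j}\lf^a\cap\lf'^b$ for $j\geq 0$, where $a,b$ run over all integers, and $\lee^j=\lh_{L''}$ for $j<0$.

\begin{lemma}\label{product}
The $\lee^j$ form an admissible filtration over $L''$.
\end{lemma}

\begin{proof}
The subspaces are horizontal by \eqref{partial}. They clearly decrease, vanish for $j\gg 0$, and satisfy $[\lee^i,\lee^j]\subset\lee^{i+j}$ for $i,j\geq 0$. It remains to check that $[D,\lee^j]\subset\lee^{j-1}$ for $D\in\lh$ and $j\geq 1$. By \eqref{partial}, the operator $D_1$ maps $\lf^a$ into $\lf^{a-1}$ and preserves $\lf'^b$, and symmetrically for $D_2$. So $\ad D=\nabla_D-D_1-D_2$ maps $\lf^a\cap\lf'^b$ into $\lf^{a-1}\cap\lf'^b+\lf^a\cap\lf'^{b-1}$.
\end{proof}

The following is the key observation.

\begin{proposition}\label{short}
If $\lh$ is semisimple, then $\lf^2=0$ for every admissible filtration.
\end{proposition}

\begin{proof}
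Let $Z\subset\lh$ be the set of all specializations of vectors in $\lf^2$, where $\lf$ runs over all admissible filtrations over all fields. Each $v\in\lf^2$ is $\ad$-nilpotent. This is a polynomial condition, so it holds for all elements of $Z$.

We claim that $Z$ is closed under the bracket. Let $c,c'$ be specializations of $v\in\lf^2$ and $v'\in\lf'^2$. Since $L\otimes_kL'$ embeds into $L''$, the pair $(c,c')$ is a specialization of the pair $(v,v')$ over $L''$. So $[c,c']$ is a specialization of $[v,v']$. Now
$$
[v,v']\in\lf^1\cap\lf'^1\subset\lee^2,
$$
and Lemma \ref{product} gives $[c,c']\in Z$.

By Jacobson's Theorem (\cite{Jacobson}, Chapter II, \S2), a set of nilpotent endomorphisms of a finite-dimensional vector space that is closed under commutators generates a nilpotent associative algebra. So $Z$ spans a nilpotent subalgebra of $\lh$. It contains the ideal attached to $\lf^2$ in Lemma \ref{hull}. This ideal is thus zero, and so is $\lf^2$.
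\end{proof}

\begin{proposition}\label{two points}
Let $\lh$ be a semisimple Lie algebra acting on $L$, and let $M\subset\lh_L$ be a horizontal subalgebra of codimension $c$ containing no non-zero ideal of $\lh_L$. Then $\dim(\lh)\leq c(c+2)$.
\end{proposition}

\begin{proof}
Set $\lf^0=M$ and $\lf^{j+1}=\{v\in\lf^j\mid[v,\lh_L]\subset\lf^j\}$ for $j\geq 0$. These subspaces are horizontal because the $\nabla_D$ are derivations, and the Jacobi identity gives $[\lf^i,\lf^j]\subset\lf^{i+j}$. Their intersection is an ideal, hence zero. So we have an admissible filtration, and $N=\lf^1$ is the kernel for the action of $M$ on $\lh_L/M$.

Combine this filtration with itself over $L''=\Frac(L\otimes_kL)$. Write $N_1\subset M_1$ and $N_2\subset M_2$ for the two base changes of $N\subset M$. Applying Proposition \ref{short} to $\lf$ and $\lee$ we get
$$
[N_1,N_1]=0\quad\text{and}\quad N_1\cap N_2=0.
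$$
Consider the $c$-dimensional spaces $T_i=\lh_{L''}/M_i$. Let $I_1\subset T_1$ be the image of $N_2$, and $I_2\subset T_2$ the image of $N_1$. By symmetry they have the same dimension $d$.

The algebra $M_1\cap M_2$ acts on $T_1$. It preserves $I_1$, because $N_2$ is an ideal in $M_2$. So its image in $\liegl(T_1)$ has dimension at most $c^2-d(c-d)$. The kernel is $N_1\cap M_2$.

This kernel acts faithfully on $T_2$, because $N_1\cap N_2=0$. It annihilates $I_2$, because $N_1$ is abelian. For $v\in N_1\cap M_2$ and $D\in\lh$, we see from \eqref{partial} that
$$
[D,v]=(D_2+\ad D)(v)-D_2(v)\in M_2+N_1.
$$
So $v$ maps $T_2$ into $I_2$. Hence $N_1\cap M_2$ embeds into $\Hom(T_2/I_2,I_2)$, which has dimension $d(c-d)$.

Adding up, we get $\dim(M_1\cap M_2)\leq c^2$. Since $M_1\cap M_2$ has codimension at most $2c$, the assertion follows.
\end{proof}

\begin{theorem}\label{dimension}
Let $\lh$ be a restricted Lie algebra with a faithful restricted action of rank $r$, and let $l\geq 0$ be as in Proposition \ref{radical}. Then
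$$
\dim(\lh/\Rad(\lh))\leq(r-l)(r-l+2).
$$
\end{theorem}

\begin{proof}
Apply Proposition \ref{two points} to the inertia algebra for the action of $\lh/\Rad(\lh)$ given by Proposition \ref{radical}. The assumptions hold by Lemma \ref{inertia}.
\end{proof}

For $r=1$ we find that $\lh$ is abelian, or $k^n\rtimes\liegl_1(k)$, or semisimple of dimension three. This is the trichotomy of \cite{ST}, obtained here without twisted forms.

\section{Simple Lie algebras}\label{Simple}

From now on we assume $p\geq 5$. By the classification theorem of Block, Wilson, Strade and Premet \cite{PS08}, a simple Lie algebra $S$ is classical, or of filtered Cartan type, or a Melikian algebra. We need the following facts on non-classical $S$ (\cite{PS06}, Section 3 and \cite{Strade}, Chapters 4 and 6).

There is a natural filtration $S^j$, where $S^0$ is a subalgebra of some codimension $m\geq 1$. The algebra $\gr(S)$ contains a simple graded subalgebra $\lgg$ of codimension at most $m+1$. Either $\lgg$ is one of the graded algebras of type $W,S,H,K$ in $m$ variables, and then $\dim(\lgg)\geq p^m-2$. Or $\lgg=S$ is a Melikian algebra, and then $p=m=5$ and $\dim(\lgg)\geq 125$. For $m=1$ we have $S=\lgg=W(1;n)$, of dimension $p^n$, with $W(1;1)=\lw$. In particular
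\begin{equation}\label{big}
\dim(S)>m(m+2),\quad\text{and}\quad \dim(S)>(m+1)(m+3)\ \text{ if } m\geq 2.
\end{equation}
Moreover, $\dim(S)\geq p^2-2$ unless $S\simeq\lw$. Comparing with \eqref{table}, we see that
\begin{equation}\label{nu small}
\nu(S)\leq(1-1/p)\dim(S)\ \text{ for all $S$,}\qquad 2\nu(S)\leq\dim(S)\ \text{ for classical $S$.}
\end{equation}

A special role is played by the Hamiltonian algebra $\lk=H(2;\underline{1})^{(2)}$, of dimension $p^2-2$. It has as basis the monomials $x^iy^j$ with $0\leq i,j\leq p-1$ other than $1$ and $x^{p-1}y^{p-1}$. The bracket is
$$
[x^iy^j,x^{i'}y^{j'}]=(ij'-ji')x^{i+i'-1}y^{j+j'-1},
$$
where monomials outside the basis are read as zero. So $\ad x=\partial_y$ and $\ad y=-\partial_x$.

For $m\geq 2$, the algebra $\lgg$ contains a copy of $\lk$ in which $x,y$ are homogeneous of negative degree. For the types $W,S,H$ one uses two of the variables. The Melikian algebras contain $W(2;\underline{1})$, with the partial derivatives in degree $-3$. The contact algebras contain $K(3;\underline{1})$. After a graded change of variables, the latter belongs to the form $dw-v\,du$. It contains $W(2;\underline{1})$ as the contact lifts of the vector fields in $u,w$, with $\partial_u,\partial_w$ in degrees $-1,-2$.

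\begin{lemma}\label{hamilton}
The elements $x^2,y^2,x^3$ generate the span of all monomials of degree at least two. For each field extension $L$, a proper subalgebra $N\subset\lk_L$ normalized by $x$ and $y$ has codimension at least $p^2-2p-1$.
\end{lemma}

\begin{proof}
Under $\ad x^2=2x\partial_y$ and $\ad y^2=-2y\partial_x$, each monomial generates all monomials of the same degree. For $3\leq d\leq 2p-4$ write $d=i+j$ with $1\leq i,j\leq p-2$. Then one of
$$
[x^2y,x^iy^j]=(2j-i)x^{i+1}y^j\quad\text{and}\quad[xy^2,x^iy^j]=(j-2i)x^iy^{j+1}
$$
is non-zero. The first assertion follows by induction on $d$.

For the second, replace $N$ by the span of its leading monomials for the lexicographic order. This has the same dimension, and is again a subalgebra stable under $\partial_x,\partial_y$. If $x^2\notin N$, all monomials in $N$ have $i\leq 1$, so $\dim(N)\leq 2p-1$. The same holds if $y^2\notin N$. Suppose $x^2,y^2\in N$. If $N$ contained a monomial of degree at least three, it would contain $x^3$, and then $N=\lk_L$. So $\dim(N)\leq 5\leq 2p-1$.
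\end{proof}

\begin{proposition}\label{simple}
Let $S$ be a simple Lie algebra acting on a field $L$. Then every proper horizontal subalgebra $M\subset S_L$ has codimension $c\geq\nu(S)$. In particular, every non-trivial action of $S$ has rank at least $\nu(S)$.
\end{proposition}

\begin{proof}
Suppose first that $S$ is classical. Let $G$ be the corresponding simply connected group, with Borel subgroup $B$, and let $\lb\subset S$ be the image of $\Lie(B)$. We may assume $M\neq 0$. The $k$-scheme of subalgebras of codimension $c$ in $S$ is projective and non-empty, so it has a $B$-fixed rational point $M'$. Then $M'+\lb$ is a subalgebra in which $M'$ is an ideal, hence it is proper. It is the sum of $\lb$ and some root spaces. The structure constants are non-zero for $p\geq 5$, so the occurring roots form a closed set, and belong to a proper parabolic subgroup $P$. Thus $c\geq\dim(G/P)\geq\nu(S)$.

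Now let $S$ be non-classical. By Lemma \ref{graded}, the graded subalgebra $\gr(M)\subset\gr(S)_L$ is normalized by all elements of $\gr(S)$ of negative degree.

Suppose $m=1$. The algebra $W(1;n)$ has a homogeneous basis $e_i=x^{(i)}\partial$, $0\leq i<p^n$, with $[e_0,e_i]=e_{i-1}$. So $\gr(M)$ is spanned by the $e_i$ with $i<d$, for some $d<p^n$. For $2\leq i\leq d-1$ we have
$$
[e_i,e_{d+1-i}]=\left(\tbinom{d}{i}-\tbinom{d}{i-1}\right)e_d.
$$
Hence $\binom{d}{1},\ldots,\binom{d}{d-1}$ are congruent modulo $p$. Assume $d\geq 4$. If $p\nmid d$, then $\binom{d}{2}\equiv d$ forces $d\equiv 3$, so $d\geq 5$ and $\binom{d}{4}\equiv 0\not\equiv d$, a contradiction. So all these binomial coefficients vanish, and $d$ is a power of $p$. This gives $c\geq p-3$ for $n=1$, and $c\geq p^2-p$ for $n\geq 2$. (For $n=1$, compare \cite{PSt}, Lemma 2.2.)

Suppose $m\geq 2$, and set $N=\gr(M)\cap\lgg_L$. This has codimension at most $c$ in $\lgg_L$. If $N=\lgg_L$, then $c\leq m+1$, and Proposition \ref{two points} contradicts \eqref{big}. So $N$ is proper. If $N$ does not contain $\lk_L$, we apply Lemma \ref{hamilton} to $N\cap\lk_L$ and get $c\geq p^2-2p-1$. In particular, this settles the case $S=\lk$.

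It remains to treat the case $\lk_L\subset N$. We claim that $\lk$ acts non-trivially on $V=\lgg_L/N$. Otherwise $N$ contains the sum of the generalized eigenspaces of $\ad(xy)$ on $\lgg$ for the non-zero eigenvalues. This sum is non-zero, since $[xy,y]=y$. The subalgebra it generates is normalized by the remaining generalized eigenspace, so it is an ideal and equals $\lgg$. This contradicts $N\neq\lgg_L$. Therefore $\lk$ acts non-trivially on the field $\Frac\Sym_L(V)$, with rank at most $\dim(V)\leq c$. The case $S=\lk$ now gives $c\geq p^2-2p-1$.
\end{proof}

\section{Structure of the semisimple quotient}\label{Structure}

We keep the assumption $p\geq 5$. Let $\ls$ be a semisimple restricted Lie algebra and $\la\subset\ls$ a minimal ideal. Block's Theorem (\cite{Block}; see \cite{Strade}, Section 3.3) states that $\la\simeq S\otimes\Lambda_m$ for some simple $S$ and some $m\geq 0$, and that
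$$
\Der(\la)=(\Der(S)\otimes\Lambda_m)\oplus(1\otimes\Der(\Lambda_m)).
$$

\begin{lemma}\label{minimal ideal}
Suppose $\ls$ acts on a field $L$. Then every proper horizontal subalgebra $M\subset\la_L$ has codimension at least $p^m\nu(S)$. Moreover, the only horizontal ideals of $\la_L$ are $0$ and $\la_L$.
\end{lemma}

\begin{proof}
Let $\lm\subset\Lambda_m$ be the maximal ideal, and filter $\la$ by the ideals $S\otimes\lm^j$. Each $D\in\ls$ induces on $\gr(\la)=\la$ an operator of degree $-1$, which is a $k$-linear combination of the partial derivatives $\partial_1,\ldots,\partial_m$.

We first check that all such combinations occur. The kernel $\ls_0$ of this assignment is the normalizer of $S\otimes\lm$, which is a restricted subalgebra of some codimension $c\leq m$. The projection $\la\to S$ induces a map of $\ls$-modules $\la\to\Hom_{u(\ls_0)}(u(\ls),S)$, where $u$ denotes restricted enveloping algebras. It is injective because $\la$ is minimal. Comparing dimensions gives $p^m\leq p^c$, hence $c=m$.

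By Lemma \ref{graded}, the graded subalgebra $N=\gr(M)$ is stable under all $\partial_j$. Its part of degree zero is the image $N_0\subset S_L$ of $M$. Differentiating a homogeneous element of $N$ shows that all its coefficients lie in $N_0$. Thus $N\subset N_0\otimes\Lambda_m$. Moreover, $N_0$ is horizontal for the action of $S=S\otimes 1$. If $N_0\neq S_L$, the bound follows from Proposition \ref{simple}.

Suppose $N_0=S_L$. Then $N$ is an $S_L$-submodule, so $N=S_L\otimes_LC$ for a graded subspace $C\subsetneq L\otimes\Lambda_m$ containing $1$. It is stable under the $\partial_j$, and it is a subalgebra because $S$ is perfect. So $C$ does not contain all linear forms, and some non-zero $L$-linear combination $\partial$ of the $\partial_j$ kills the linear forms in $C$. The graded subspace $\partial(C)$ is stable under the $\partial_j$ and contains no non-zero constant, hence vanishes. Therefore $\dim(C)\leq p^{m-1}$. The codimension of $M$ is then at least $p^m(1-1/p)\dim(S)$, and we conclude with \eqref{nu small}.

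If $M$ is a horizontal ideal, the same argument gives $N\subset N_0\otimes\Lambda_m$, where now $N_0$ is an ideal of $S_L$. If $N_0=0$, then $M=0$. If $N_0=S_L$, the ideal $N$ contains $S\otimes 1$, and $M=\la_L$.
\end{proof}

\begin{theorem}\label{socle}
Let $\lh$ be a restricted Lie algebra with a faithful restricted action of rank $r$, and let $l\geq 0$ be as in Proposition \ref{radical}. Write $\la_i=S_i\otimes\Lambda_{m_i}$, $1\leq i\leq n$ for the minimal ideals of $\ls=\lh/\Rad(\lh)$. Then
$$
l+\sum_{i=1}^np^{m_i}\nu(S_i)\leq r.
$$
\end{theorem}

\begin{proof}
Let $\ls$ act faithfully on $L$ with rank at most $r-l$, and let $M$ be the intersection of the inertia algebra with $\bigoplus\la_{i,L}$. This is a horizontal subalgebra, of codimension at most $r-l$ in the direct sum, and it contains no $\la_{i,L}$. For each set $J$ of indices, put $M_J=M\cap\bigoplus_{j\in J}\la_{j,L}$. This is a horizontal ideal of $M$.

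Let $I$ be the set of indices with $\pr_i(M)=\la_{i,L}$. Then
\begin{equation}\label{count}
\dim(M)\leq\dim(M_I)+\sum_{i\notin I}\dim(\pr_i(M)).
\end{equation}
For $i\notin I$, Lemma \ref{minimal ideal} shows that $\pr_i(M)$ has codimension at least $p^{m_i}\nu(S_i)$. It thus suffices to prove that $M_I$ has codimension at least $\sum_{i\in I}p^{m_i}\nu(S_i)$ in $\bigoplus_{i\in I}\la_{i,L}$. We argue as for subdirect products of simple groups.

Call $J\subset I$ a \emph{block} if it is minimal with $M_J\neq 0$. For $i\in J$, the projection $M_J\to\la_{i,L}$ is injective by minimality. Its image is a horizontal ideal, so it is bijective by Lemma \ref{minimal ideal}. In particular $|J|\geq 2$. If two blocks $J,J'$ share an index $i$, then $[M_J,M_{J'}]\subset M_{J\cap J'}$ maps onto the perfect algebra $\la_{i,L}$, so $J=J'$. Thus the blocks are disjoint.

Choose one index from each block. The remaining indices in $I$ contain no block, so $M_I$ maps injectively to the sum of the chosen $\la_{i,L}$. Hence
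$$
\dim(M_I)\leq\sum_J\dim(M_J)\leq\frac{1}{2}\sum_J\sum_{j\in J}\dim(\la_j),
$$
where $J$ runs over the blocks. In view of \eqref{nu small}, it remains to show that $S_j$ is classical whenever $j$ lies in a block $J$.

Choose $i\in J$ different from $j$. The bijective projections from $M_J$ give an isomorphism $\la_{i,L}\to\la_{j,L}$ commuting with all $\nabla_D$. Dividing by the radicals we get an isomorphism $\varphi:S_{i,L}\to S_{j,L}$ that commutes with $\nabla_D$ for $D\in S_i\otimes 1$. On $S_{j,L}$ such a $\nabla_D$ acts on the coefficients only, since $[\la_i,\la_j]=0$. Suppose $S_j$ is non-classical, and let $S_j^0$ be its natural subalgebra, of codimension $m$. Then $\varphi^{-1}(S^0_{j,L})$ is a proper subalgebra of $S_{i,L}$ that is horizontal for the action of $S_i$. Proposition \ref{two points} gives $\dim(S_j)=\dim(S_i)\leq m(m+2)$, contradicting \eqref{big}.
\end{proof}

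\begin{corollary}\label{large p}
In the above situation, suppose $r\leq p-3$. Then either $r=p-3$ and $\lh\simeq\lw$, or $\lh/\Rad(\lh)\simeq\Lie(G)$ as restricted Lie algebras, where $G$ is a semisimple adjoint group whose simple factors $G_i$ satisfy $\sum\nu(\Lie(G_i))\leq r-l$.
\end{corollary}

\begin{proof}
The inequality forces $m_i=0$, and each $S_i$ is classical or $\lw$. We have $\bigoplus S_i\subset\ls\subset\bigoplus\Der(S_i)$. If some $S_i$ is $\lw$, then $r=p-3$ and $n=1$ and $l=0$. All derivations of $\lw$ are inner (\cite{Strade}, Section 7.1), so $\lh=\lw$.

Otherwise all $S_i$ are classical with $\nu(S_i)\leq p-3$. In this range $S_i$ is the Lie algebra of the adjoint group $G_i$ and has non-degenerate Killing form, so its derivations are inner \cite{Seligman}. Thus $\ls=\bigoplus\Lie(G_i)$. The $p$-maps agree because the center is trivial.
\end{proof}

In the second case $G$ acts faithfully on a flag variety $\prod G_i/P_i$ of dimension at most $r-l$. The Demazure--Gabriel Correspondence now gives the statement on $H/R$ in the introduction.

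\section{Foliation rank two}\label{Two}

We continue to assume $p\geq 5$. Let $e,h,f$ be the standard basis of $\liesl_2$. Write $\Sym^d$ for the space of binary forms of degree $d\geq 0$ in $x,y$, with $e=x\partial_y$ and $f=y\partial_x$. Call a representation of $\SL_2$ \emph{uniform} if it is a finite sum $\bigoplus\Sym^{d_i}$ where all $d_i$ lie in one residue class $d$ modulo $p$.

\begin{theorem}\label{rank two}
Let $\lh$ be a non-solvable restricted Lie algebra with a faithful restricted action of rank at most two. Then either $p=5$ and $\lh\simeq\lw$, or $\lh$ is isomorphic as a Lie algebra to $\Lie(G)$, where $G$ is one of:
\begin{enumerate}
\item $\SL_2$ or $\SL_2\times\SL_2$ or $\SL_3$;
\item $V\rtimes\SL_2$, with $V\neq 0$ uniform;
\item $V\rtimes(\SL_2\times\GG_m)$, with $V\neq 0$ uniform and $\GG_m$ acting by scalars.
\end{enumerate}
Except possibly in case {\rm(ii)} with $d\equiv 0$, the isomorphism respects $p$-maps, so the height-one group scheme attached to $\lh$ is $G[F]$.
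\end{theorem}

The last statement follows from the first, because in the other cases the center is trivial. For semisimple $\lh$ the theorem is contained in Corollary \ref{large p}.

So assume $\Rad(\lh)\neq 0$, and use the notation $\la,\lr,E,U,s$ from Section \ref{Radical}. By Lemma \ref{reduction}, the non-solvable algebra $\lh/\lr$ has a faithful restricted action of rank at most one. Corollary \ref{large p} gives $\lh/\lr=\liesl_2$. Since $\liesl_2$ is perfect and has no non-split central extensions, $\lh/\la$ is $\liesl_2$ or $\liesl_2\times kz$. In both cases $\liesl_2$ acts on $E$ and $U$ and $\la$.

\begin{lemma}\label{uniform}
The $\liesl_2$-module $\la$ is uniform.
\end{lemma}

\begin{proof}
If $s=2$, then $\lh$ kills $E$. So $U$ is a non-trivial two-dimensional representation of $\liesl_2(E)$, that is, $U\simeq E\otimes\Sym^1$. Its submodule $\la$ is a sum of copies of $\Sym^1$.

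Suppose $s=1$. Then $L'=E$, and $\liesl_2$ has a faithful restricted action of rank one on $E$. Let $\partial$ be the derivation given by $f$, so $\partial^p=0$. Define $t\in E$ by requiring that $h$ acts as $2t\partial$. The relation $[h,f]=-2f$ gives $\partial(t)=1$, so $t$ is transcendental over $k$. The other two relations show that $e$ acts as $-t^2\partial$.

On the $E$-line $U$, the operators $h-2tf$ and $e+t^2f$ are $E$-linear, hence scalars $\alpha,\beta\in E$. The three relations give $\partial(\alpha)=0$ and $\partial(\beta)=-\alpha$ and $t\partial(\beta)=\beta$. With $d=-\alpha$ we get
$$
h=2tf-d\quad\text{and}\quad e=-t^2f+dt\quad\text{on } U.
$$
It follows that $h^2+2h+4fe$ acts as the scalar $d^2+2d$. This preserves $\la$, so $d\in k$.

Choose an eigenvector $w\in\la$ for $f$, with eigenvalue $\lambda\in k$. If $\lambda\neq 0$, then $e^nw=P_n(t)w$ for polynomials $P_n\in k[t]$ of degree $2n$, which is impossible because $\la$ is finite-dimensional. So $fw=0$, and
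\begin{equation}\label{formulas}
f(t^iw)=it^{i-1}w,\qquad h(t^iw)=(2i-d)t^iw,\qquad e(t^iw)=(d-i)t^{i+1}w.
\end{equation}
Finite-dimensionality now forces $d\in\mathbb{F}_p$. We regard $d$ as an integer with $0\leq d\leq p-1$.

Let $E_0\subset E$ be the kernel of $\partial$. The eigenspaces of $h$ on $U$ are $E_0t^iw$ for $0\leq i\leq p-1$. So $\la=\bigoplus A_it^iw$ for certain finite-dimensional $k$-subspaces $A_i\subset E_0$. By \eqref{formulas} we have $A_0=\ldots=A_d$ and $A_{d+1}=\ldots=A_{p-1}$. Call these spaces $A$ and $B$, with $B=0$ if $d=p-1$. The same formulas give $B\subset A$ and $uB\subset A$, where $u=t^p$.

Every non-trivial $k$-linear combination of the two maps $1,u:B\to A$ is injective. By Kronecker's classification of pencils (\cite{Gantmacher}, Chapter XII), such a pencil is a direct sum of pencils with bases $b_0,\ldots,b_{n-1}$ and $a_0,\ldots,a_n$, for some $n\geq 0$, where the two maps are $b_i\mapsto a_i$ and $b_i\mapsto a_{i+1}$. Hence there are $c_j\in E_0$ and $n_j\geq 0$ with
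$$
A=\bigoplus_jc_j\langle 1,u,\ldots,u^{n_j}\rangle\quad\text{and}\quad B=\bigoplus_jc_j\langle 1,u,\ldots,u^{n_j-1}\rangle.
$$
So $\la$ is the direct sum of the spaces $c_j\langle 1,t,\ldots,t^{d+pn_j}\rangle w$. By \eqref{formulas} these are isomorphic to $\Sym^{d+pn_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank two}]
It remains to split the extension. If $\lr=\la\oplus kz$, then $\ad z$ is the identity on $\la$ and zero on $\lh/\la$. Its kernel is a subalgebra complementary to $\la$, and we are in case (iii).

Suppose $\lr=\la$. Lift $h$ to $\lh$. Replacing the lift by a high iterate under the $p$-map, we may assume that $\ad h$ is semisimple. Lift $e,f$ to eigenvectors with eigenvalues $2,-2$. Then $a=[e,f]-h$ lies in the kernel $\la_0$ of $\ad h$ on $\la$. By Lemma \ref{uniform}, the space $\la_0$ is spanned by the monomials $x^iy^j$ with $i\equiv j\equiv d/2$ modulo $p$, taken in the various summands. There are three cases.

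If $d\equiv 0$, then $\la_0$ is central in $\lh$, and $e,h+a,f$ span a complementary subalgebra.

If $d\not\equiv 0,-2$, then $\ad e\circ\ad f$ acts on $\la_0$ by the non-zero scalar $i(j+1)$. So $a=[e,b]$ for some $b\in\la$ of weight $-2$, and $e,h,f-b$ span a complementary subalgebra.

If $d\equiv -2$, then $j\equiv -1$, so $(\ad e)^{p-1}$ is injective on $\la_0$. The element $e^{[p]}$ lies in $\la$ and commutes with $h$ and $e$, hence vanishes. Thus $0=(\ad e)^p(f)=(\ad e)^{p-1}(a)$, and $a=0$.

Each time we are in case (ii).
\end{proof}

\section{Examples}\label{Examples}

We now show that the results are sharp, for $p\geq 5$. By a variety we mean an integral separated $k$-scheme of finite type.

Suppose a restricted Lie algebra $\lh$ has a faithful restricted action on an affine variety $Y$. Since $u(\lh)$ is finite-dimensional, there is a finite-dimensional submodule $V\subset k[Y]$ that contains $1$ and generates the algebra. The homogeneous spectrum of $\bigoplus_{n\geq 0}V^n$ is then a projective model $X$ of $Y$ with $\lh\subset H^0(X,\Theta_{X/k})$. So it suffices to construct affine examples. For $\lw$ and $\lk$ we use orbits in Grassmannians, which reverses the inertia map of \cite{ST2}.

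\begin{lemma}\label{minimal action}
If $S$ is classical or $\lw$ or $\lk$, there is a non-trivial restricted action of $S$ on a smooth affine variety of dimension $\nu(S)$.
\end{lemma}

\begin{proof}
For classical $S$, take an affine open set in a flag variety of minimal dimension. In the other two cases consider the subalgebras
$$
M=\langle\partial,t\partial,t^2\partial\rangle\subset\lw\quad\text{and}\quad M=\langle x^iy^j\mid j\leq 1\rangle\subset\lk.
$$
They have codimension $\nu(S)$. They satisfy $M+S^0=S$, where $S^0$ is spanned by the $t^j\partial$ with $j\geq 1$, or by the monomials of degree at least two.

Let $G$ be the identity component of the reduced automorphism group of $S$. We have $\ad(S^0)\subset\Lie(G)$. For $\lw$, differentiate the substitutions $t\mapsto t+\lambda t^j$ at $\lambda=0$. For $\lk$, the substitutions sending $(x,y)$ to $(x,y+\lambda x)$ and $(x+\lambda y,y)$ and $(x,y+\lambda x^2)$ preserve the bracket. They give $\ad x^2,\ad y^2,\ad x^3\in\Lie(G)$, and Lemma \ref{hamilton} applies.

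Both $G$ and $S$ act on the Grassmannian of subspaces of $S$. Let $Z$ be the $G$-orbit of the point $M$, which is smooth. At this point the vector fields from $M$ vanish, and those from $S^0$ are tangent to $Z$. So all vector fields from $S$ are tangent to $Z$ at $M$. Since $G$ permutes them, they are tangent to $Z$ everywhere. At each closed point they span a space whose dimension is the codimension of the normalizer of $M$. This is positive and at most $\nu(S)$, hence equals $\nu(S)$ by Proposition \ref{simple}.

It remains to cut down the dimension. By \eqref{jacobson}, a $p$-basis for $k(Z)^S$ over $k(Z)^p$ has $n=\dim(Z)-\nu(S)$ elements. Their differentials are linearly independent, so they define a smooth morphism from an affine open set of $Z$ to $\mathbb{A}^n$. The vector fields from $S$ are tangent to the fibers. Take a connected component of a non-empty closed fiber.
\end{proof}

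\begin{proposition}\label{converse}
Let $S_1,\ldots,S_n$ be simple Lie algebras that are classical or $\lw$ or $\lk$, and let $m_i\geq 0$. There is a projective variety $X$ of dimension $\sum p^{m_i}\nu(S_i)$ such that $H^0(X,\Theta_{X/k})$ contains a semisimple restricted subalgebra whose minimal ideals are the $S_i\otimes\Lambda_{m_i}$.
\end{proposition}

\begin{proof}
Taking products, we may assume $n=1$, and drop the indices. Let $Y$ be the variety from Lemma \ref{minimal action}, and $H_S$ the height-one group scheme with Lie algebra $S$. The functor $A\mapsto Y(A\otimes\Lambda_m)$ on $k$-algebras is represented by a smooth connected affine variety of dimension $p^m\nu(S)$. The affine group scheme
$$
A\longmapsto H_S(A\otimes\Lambda_m)\rtimes\Aut_A(A\otimes\Lambda_m)
$$
acts on it. Its Lie algebra is $(S\otimes\Lambda_m)\rtimes\Der(\Lambda_m)$, in which $S\otimes\Lambda_m$ is a minimal ideal with trivial centralizer. So this Lie algebra is semisimple, with no other minimal ideal. It acts faithfully, because $S\otimes 1$ acts non-trivially.
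\end{proof}

For $r<p^2-2p-1$, only classical algebras and $\lw$ can appear in the inequality of Theorem \ref{socle}. So in this range the inequality is both necessary and sufficient.

Next we realize the Witt algebra as the full algebra of vector fields.

\begin{proposition}\label{witt example}
There is a projective variety $X$ of dimension and foliation rank $p-3$ with $H^0(X,\Theta_{X/k})\simeq\lw$. For $r\geq p-3$, the variety $X\times\PP^{r-p+3}$ has foliation rank $r$, and its vector fields form the Lie algebra $\lw\times\mathfrak{pgl}_{r-p+4}$.
\end{proposition}

\begin{proof}
By Proposition \ref{converse} there is a projective variety $X$ of dimension $p-3$ such that $\lw$ is a restricted subalgebra of $\lh=H^0(X,\Theta_{X/k})$. Its foliation rank is $p-3$, by Proposition \ref{simple}.

Suppose $\lh\neq\lw$. By Corollary \ref{large p}, the algebra $\lw$ embeds as a restricted subalgebra into a classical simple $S$ with $\nu(S)\leq p-3$. It then acts non-trivially on a flag variety of dimension $\nu(S)$, so $\nu(S)=p-3$. This number is even. Hence $S$ has type $A_{p-3}$ or $D_{(p-1)/2}$, or $p=19$ and $S$ has type $E_6$.

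Consider the standard representation $V$ of $S$, of dimension $p-2$ or $p-1$ or $27$. In each case, the difference between highest and lowest weight has height $\nu(S)=p-3$. The nilpotent element $\partial\in\lw$ is conjugate to a sum of positive root vectors, so $\partial^{p-2}=0$ on $V$. On the other hand, $V$ has a non-trivial composition factor over $\lw$, since $\lw$ is perfect and acts faithfully. By Chang's classification \cite{Chang}, each non-trivial simple restricted $\lw$-module has dimension $p-1$ or $p$ and is cyclic over $k[\partial]$. So $\partial^{p-2}\neq 0$ on $V$, a contradiction.

The statement on products follows from the K\"unneth Formula.
\end{proof}

In characteristic five we thus obtain a projective surface whose vector fields form the Witt algebra.

The other Lie algebras in Theorem \ref{rank two} also act faithfully on surfaces. For case (i) take $\PP^1\times\PP^1$ and $\PP^2$. For the remaining cases, choose a large $N\equiv d$ modulo $p$. Multiplying the summands of a uniform $V$ by suitable monomials in $x^p,y^p$, we embed $V$ into the $\liesl_2$-module $\Sym^N$. Finally, $\Sym^N\rtimes(\liesl_2\times\liegl_1)$ acts faithfully on the total space of $\mathcal{O}_{\PP^1}(N)$ and on the Hirzebruch surface compactifying it.

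\end{document}
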